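\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\te}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\red}{{\rm red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
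\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{para}[prop]{}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{prop}

\begin{document}

\title[Suslin homology of tensor products]{Suslin homology of tensor products of\\ modulus presheaves with transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ulling, Sugiyama and Yamazaki expressed the zeroth Suslin homology of certain tensor products of additive and multiplicative modulus pairs by K\"ahler differentials. In characteristic zero we compute the homology in every degree, for any number of factors, any multiplicities of the additive factors, and over any regular algebra. It is concentrated in degree zero. After tensoring with a smooth proper variety it is given by the absolute Hodge cohomology of that variety. In odd characteristic we show that the higher homology does not vanish.
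\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motivic presentations of K\"ahler differentials found in \cite{RSY} describe the zeroth homology of certain complexes of algebraic cycles. These complexes are additive counterparts of Voevodsky's $\Z(n)[n]$, whose zeroth homology is Milnor $K$-theory and whose remaining homology is largely unknown. We determine all the homology of the additive complexes in characteristic zero.

\begin{para}\label{intro-def}
Let $k$ be a perfect field and $\bcube=(\P^1,(\infty))$. For a modulus presheaf with transfers $F$ and a smooth $k$-scheme $X$, the groups $F(X\te\bcube^{\te m})$ form a cubical abelian group. The associated complex modulo degenerate elements is the \emph{Suslin complex} of $F$ over $X$, and we write $h_i(F)(X)$ for its homology. For $i=0$ this is the presheaf $h_0(F)$ of \cite{RSY}. If $F$ is represented by a proper modulus pair and $X=\Spec k$, it is the Suslin homology with modulus defined by S.~Saito, see \cite{RY}. No sheafification is involved, in contrast with the derived Suslin complex of \cite{KMSY3}. The definition extends to regular $k$-algebras as in \cite[4.1]{RSY}.

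Put $L_m=(\P^1,m(\infty))$, $\G_a^M=L_2$ and $\G_m^M=(\P^1,(0)+(\infty))$. We denote by $L_m/0$ and $\G_m^M/1$ the quotients of the represented presheaves by the indicated points. We write $\Omega^j$ for $\Omega^j_{-/\Z}$.
\end{para}

\begin{para}
For a regular local $k$-algebra $R$, R\"ulling, Sugiyama and Yamazaki \cite[Theorems 1.4, 5.14, 5.19]{RSY} prove
\begin{equation}\label{eq:RSY}
\begin{split}
h_0(\G_a^M/0\te\G_a^M/0)(R)&\cong R\oplus\Omega^1_R,\\
h_0(\G_a^M/0\te(\G_m^M/1)^{\te n})(R)&\cong\Omega^n_R,
\end{split}
\end{equation}
the first for $\ch(k)\ne2$ and the second for $\ch(k)\ne2,3,5$. Koizumi \cite{Ko} explained the relations between symbols that underlie these formulas. Koizumi and Miyazaki \cite{KoM} obtained the de Rham--Witt sheaves in a similar way. Hiranouchi and Sugiyama \cite{HS} extended \eqref{eq:RSY} to any number of additive factors for $\ch(k)\neq2$. These results concern $h_0$. In positive degrees, R\"ulling and Yamazaki \cite{RY} computed the Suslin homology of relative curves, which covers a single factor. Kai and Miyazaki \cite{KaM} compared Suslin homology with higher Chow groups as pro-groups over all moduli.

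Our main result treats every degree at a fixed modulus.
\end{para}

\begin{thm}\label{thm:main}
Assume $\ch(k)=0$. Let $r,n\ge0$ and $m_0,\dots,m_r\ge2$ be integers, and put $\mu=\prod_l(m_l-1)$. Let $Z$ be a smooth proper $k$-scheme of pure dimension $d$. For every regular $k$-algebra $R$ and every $i\geq0$ there is an isomorphism, functorial in $R$,
\begin{multline*}
h_i\big(L_{m_0}/0\te\cdots\te L_{m_r}/0\te(\G_m^M/1)^{\te n}\te Z\big)(R)\\
\cong\bigoplus_{j=0}^rH^{d-i}\big(Z_R,\Omega^{d+n+j}_{Z_R}\big)^{\oplus\mu\binom rj}.
\end{multline*}
\end{thm}

Taking $Z=\Spec k$, we see that the two Suslin complexes in \eqref{eq:RSY} are \emph{resolutions} of $R\oplus\Omega^1_R$ and of $\Omega^n_R$, and that $R$ need not be local. Another special case is
\[
h_i(\G_a^M/0\te Z)(k)\cong H^{d-i}(Z,\Omega^d_{Z/\Z}).
\]
It may be viewed as a coherent analogue of the theorem of Suslin and Voevodsky \cite{SV} on singular homology with finite coefficients.

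The hypothesis on the characteristic cannot be dropped.

\begin{thm}\label{thm:charp}
Assume $\ch(k)=p\ge3$. For all $r,n\ge0$ we have
\[
h_{r+n}\big((\G_a^M/0)^{\te r+1}\te(\G_m^M/1)^{\te n}\big)(k)\ne0.
\]
\end{thm}

Thus, under the hypotheses of \cite{RSY} and for $n\geq 1$, each isomorphism in \eqref{eq:RSY} comes from a quasi-isomorphism if and only if $\ch(k)=0$. We do not determine the higher homology in positive characteristic.

\begin{para}
The main obstacle is that the Suslin complex is not known to satisfy descent. We replace descent by the following argument. In \S\ref{sec:indep} we show that the additive multiplicities may be lowered to any rational number $c>1$. In the limit $c\to1$ the homology presheaves are modules over the additive group. In \S\ref{sec:mod} we show that such a module, if it is non-zero on smooth affine schemes, maps non-trivially to a sheaf of differential forms. It follows that a suitable class in the lowest positive degree survives on every alteration of the cube (Proposition \ref{prop:detect}). On the other hand, a cycle becomes a sum of morphisms on some alteration. The Hochschild--Kostant--Rosenberg theorem then shows that its class is governed by a differential form, and this form is zero (Theorem \ref{thm:van}). The variety $Z$ is added in \S\ref{sec:appl} by a Mayer--Vietoris argument.

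Rational multiplicities and limits over them are taken from \cite{KoM}. The use of multiplication on $\A^1$ to obtain module structures follows \cite{Mi} and \cite{KoM}. The Hochschild complex of the additive group is studied on the level of $h_0$ in \cite{HS}.
\end{para}

\section{Suslin complexes and symbols}\label{sec:symb}

Until the end of Lemma \ref{lem:affine}, the field $k$ is finitely generated over $\Q$, and all correspondences and presheaves have rational coefficients.

\begin{para}
We allow modulus pairs $\cX=(X,D)$ in which $D$ has rational coefficients, as in \cite{KoM}. We put $\cX^\circ=X\setminus|D|$, and identify a smooth scheme $X$ with $(X,0)$. Let $K$ be an extension of $k$ with an absolute value which is trivial on $k$. A \emph{valued point} of $\cX$ is a point $p\in\cX^\circ(K)$ having a center on $X$. We put $\varphi_\cX(p)=-\log|f(p)|$, where $f$ is an equation of $D$ at the center; for rational divisors this is extended linearly. Then $\varphi_{\cX\te\cY}=\varphi_\cX+\varphi_\cY$. If $M$ is proper, a finite correspondence from $\cX^\circ$ to $M^\circ$ is a morphism $\cX\to M$ if and only if
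\[
\varphi_M(q)\le\varphi_\cX(p)
\]
for all $K$-points $(p,q)$ of its support such that $p$ is a valued point.

For rational $a\ge0$ and $b>0$ put $L_{a,b}=(\P^1,a(0)+b(\infty))$ and $L_b=L_{0,b}$. With $\log^+=\max(0,\log)$ we have $\varphi_{L_{a,b}}(x)=a\log^+|x^{-1}|+b\log^+|x|$. For $c>0$ put
\[
\cO_c(\cX)=\{f\in\cO(\cX^\circ)\mid c\log^+|f|\le\varphi_\cX\}.
\]
\end{para}

\begin{para}
For a presheaf $F$ on modulus pairs, let $C_m(\cX,F)$ be the quotient of $F(\cX\te\bcube^{\te m})$ by the degenerate elements and the elements $\sigma^*z-\sgn(\sigma)z$, for $\sigma\in\mathfrak S_m$. The faces are given by $t_l=0$ and $t_l=1$. We denote the homology by $H_i(\cX,F)$. By \cite[Lemma 1.6, Proposition 1.7]{Le}, passing to alternating chains does not change the homology, and every class is represented by an element all of whose faces are zero. We always choose such representatives. The external product on $C_*$ is associative and graded commutative.

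Let $\cK$ be the idempotent completion of the category of modulus pairs with morphism groups $H_0(\cX,\cY)$. It is symmetric monoidal, and we write $\Q$ for its unit. Composition with a $\bcube$-homotopy gives a chain homotopy. Hence $H_i(-,F)$ is a functor on $\cK$, and $H_i(\cX,N)$ is defined for $N\in\cK$. Because of the transfers, pull-back along a finite surjective morphism of smooth connected schemes is injective on these groups.

Let $F$ be a colimit of presheaves represented by proper pairs, and let $B$ be an effective Cartier divisor on $X$. Then $H=H_i(-,F)$ satisfies
\begin{equation}\label{eq:cont}
H(X\setminus|B|,D)=\varinjlim_bH(X,D+bB).
\end{equation}
This holds already for chains, since admissibility is tested along finitely many prime divisors.
\end{para}

The next lemma is a variant of results in \cite{RY} and \cite{KoM}.

\begin{lem}\label{lem:line}
Assume that $\cX^\circ$ is connected.
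\begin{enumerate}
\item The degree, the norm, and the power sums of exponents $j\neq 0$ with $-a<j<b$ induce an isomorphism from $H_0(\cX,L_{a,b})$ to
\[
\Q\oplus\big(\cO(\cX^\circ)^\times\te\Q\big)\oplus\bigoplus_{0<j<b}\cO_{b/j}(\cX)\oplus\bigoplus_{0<j<a}\cO_{a/j}(\cX).
\]
The norm is omitted if $a=0$.
\item We have $H_i(\cX,L_b)=0$ for $i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the theory of Newton polygons, the effective integral correspondences $\cX\to L_{a,b}$ are the divisors of polynomials $P=\sum_{j=0}^Np_jT^{N-j}$ with $p_0=1$ and $p_j\in\cO_{b/j}(\cX)$, subject for $a>0$ to the conditions that $p_N$ is a unit and $p_{N-j}/p_N\in\cO_{a/j}(\cX)$. By Newton's identities, giving the power sums in (1) is the same as giving $p_j$ for $j<b$ and $p_{N-j}/p_N$ for $j<a$. For large $N$ we may prescribe these and $p_N$ arbitrarily, and put the other coefficients equal to zero. This proves surjectivity.

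An element of the kernel has a multiple $\dv P-\dv Q$, where $P$ and $Q$ have the same degree and the same prescribed coefficients. Then $(1-s)P+sQ$ satisfies the above conditions over $\cX\te\bcube$ and gives a homotopy. This proves (1).

For (2), consider a cycle $\dv P-\dv Q$ with $P=Q$ on all faces. For $j<b$ the coefficients $p_j$ and $q_j$ have degree $<1$ in each cube variable, so they are equal. The same homotopy shows that the cycle is a boundary.
\end{proof}

\begin{para}\label{para:A}
By Lemma \ref{lem:line}, the functor $\cO_c$ for $c>1$ is represented in $\cK$ by a summand $A_c$ of $L_c$. Likewise $\cX\mapsto\cO(\cX^\circ)^\times\te\Q$ is represented by an object $G$. Yoneda's lemma gives
\begin{equation}\label{eq:dec}
L_{a,b}\cong\Q\oplus G\oplus\bigoplus_{0<j<b}A_{b/j}\oplus\bigoplus_{0<j<a}A_{a/j},
\end{equation}
where $G$ is omitted if $a=0$. The projections to the last three terms are given by the unit $x$ and the functions $x^{\pm j}$. In particular
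\[
L_c=\Q\ \ (c\le1),\qquad L_c/0=A_c\ \ (1<c\le2),\qquad L_{a,a}/1=G\ \ (0<a\le1).
\]
For $1<c\le c'$ there are a natural map $A_{c'}\to A_c$ and a multiplication $A_c\te A_{c'}\to A_c$. A correspondence which represents the idempotent of $L_{c'}$ with image $A_{c'}$ does the same for $L_c$, as one sees on power sums.

Functions $f_0,\dots,f_r$ on $\cX^\circ$ with $\sum c_j\log^+|f_j|\le\varphi_\cX$ define a \emph{symbol}
\[
[f_0,\dots,f_r]\in H_0(\cX,A_{c_0}\te\cdots\te A_{c_r}).
\]
It is $\Q$-homogeneous in each entry. If $\cX$ is a smooth scheme, the symbol factors through the diagonal and is therefore additive in each entry.
\end{para}

Over fields, relations of the following type appear in \cite{RSY} and \cite{Ko}. We need them without any loss in the modulus.

\begin{lem}\label{lem:swap}
For $c>1$ we have
\[
[u,v]+[v,u]=[uv,1]+[1,uv]\quad\text{in }H_0(L_c\te L_c,A_c\te A_c).
\]
\end{lem}

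\begin{proof}
Fix an integer $\ell\ge c$. Consider the finite correspondence which sends $(u,v,s)$ to the cycle of solutions $(u',v')$ of
\[
u'v'=uv,\qquad u'^\ell+v'^\ell=(1-s)(u^\ell+v^\ell)+s(1+u^\ell v^\ell).
\]
Gauss' lemma for $(T-u'^\ell)(T-v'^\ell)$ gives
\[
\log^+|u'|+\log^+|v'|\le\log^+|u|+\log^+|v|+\ell^{-1}\log^+|s|.
\]
So the correspondence is a homotopy $L_c^{\te2}\te\bcube\to L_c^{\te2}$. It shows that the cycles $(u,v)+(v,u)$ and $(uv,1)+(1,uv)$ become homotopic after coordinatewise multiplication by $\epsilon=\ell^{-1}\sum_{\zeta^\ell=1}(\zeta,\zeta^{-1})$.

Choose $q=\sum q_lT^l\in\Q[T]$ with $q(1)=1$, $q'(1)=0$ and $q(2^j)=0$ for $0<|j|<c$. By Lemma \ref{lem:line}, the cycles $\ell^{-1}\sum(\zeta)$ and $\sum q_l\cdot(2^l)$ agree in $H_0(k,L_{c,c})$. Applying the morphism $L_{c,c}\to L_c^{\te2}$, $x\mapsto(x,x^{-1})$, we may replace $\epsilon$ by $\sum q_l\cdot(2^l,2^{-l})$. This cycle acts as the identity on symbols, by $\Q$-homogeneity.
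\end{proof}

\begin{para}\label{para:I}
Let $1<c_0\le c$. Multiplying the first entry in Lemma \ref{lem:swap} by $x$ gives the Leibniz rule
\begin{equation}\label{eq:leib}
[x,uv]=[xu,v]+[xv,u]-[xuv,1]
\end{equation}
in $H_0(L_{c_0}\te L_c\te L_c,A_{c_0}\te A_c)$. By iteration, $[x,w^\ell]=\ell[xw^{\ell-1},w]-(\ell-1)[xw^\ell,1]$ on $L_{c_0}\te L_{\ell c}$. The transfer along $w\mapsto w^\ell$ yields
\begin{equation}\label{eq:root}
[x,y]=\sum_{w^\ell=y}[xw^{\ell-1},w]-(\ell-1)[xy,1]
\end{equation}
in $H_0(L_{c_0}\te L_c,A_{c_0}\te A_c)$.

Let $1<c\le2$. For $1\le j\le r$ let $e_j$ be the endomorphism of the presheaf $(L_c/0)^{\te r+1}$ which replaces $(x_0,x_j)$ by $(x_0x_j,1)$. These are commuting idempotents. Let $I^r_c$ be the image of $\prod_j(1-e_j)$, and put $I^r=\varinjlim_{c\to1}I^r_c$. Then
\begin{equation}\label{eq:J}
(L_c/0)^{\te r+1}\cong\bigoplus_{J\subset\{1,\dots,r\}}I_c^{|J|}.
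\end{equation}
We write $\langle a;b_1,\dots,b_r\rangle$ for the image of a symbol in $I^r$. It is zero if some $b_j=1$. Hence $\mathfrak S_r$ acts on $I^r_c\in\cK$ by the sign, by Lemma \ref{lem:swap}. Together with \eqref{eq:leib}, this gives for smooth affine $X$ a map
\begin{equation}\label{eq:sym}
\Omega^r(X)\to H_0(X,I^r),\qquad a\,db_1\cdots db_r\mapsto\langle a;b_1,\dots,b_r\rangle.
\end{equation}
\end{para}

Recall that $\Omega^j$ has transfers, given by the trace of differential forms \cite[Appendix A]{KSY}.

\begin{lem}\label{lem:forms}
Let $M$ be a proper pair and $c>1$. Let $\omega$ be a sum of forms $a_0\,da_1\cdots da_j\dlog y_1\cdots\dlog y_n$ on $M^\circ$, where the $y_l$ are units and $c\sum\log^+|a_l|\le\varphi_M$. For smooth $X$ and $z:X\te\bcube^{\te m}\to M$, the form $z^*\omega$ is a pull-back from $X$. In particular $z\mapsto z^*\omega$ is well defined on $H_0(X,M)$.
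\end{lem}

\begin{proof}
Let $\cO$ be the local ring of $X\times(\P^1)^m$ at a generic point of $t_l=\infty$. Let $\cO'$ be its normalization in a component of $z$, with radical $\mathfrak m'$. If no $a_\nu$ vanishes on this component, a term of $\omega$ is $a_0\cdots a_j$ times a product of logarithmic differentials; otherwise it restricts to zero. The modulus condition gives $a_0\cdots a_j/t_l\in\mathfrak m'$. In characteristic zero we have $\Omega^*_{\cO'}(\log)=\cO'\te_\cO\Omega^*_\cO(\log)$, and the trace maps $\mathfrak m'$ into $t_l^{-1}\cO$. So $z^*\omega$ has at most logarithmic poles at infinity. Since $\Omega^1_{\P^1_\Q}(\log\infty)$ has no global sections, the lemma follows.
\end{proof}

\section{Independence of the multiplicities}\label{sec:indep}

\begin{para}\label{para:Phi}
Let $Z$ be smooth and proper, and let $1<c_0\le c_1,\dots,c_r$. Put
\begin{align*}
M&=L_{c_0}\te\cdots\te L_{c_r}\te(\G_m^M)^{\te n}\te Z,\\
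N&=A_{c_0}\te\cdots\te A_{c_r}\te G^{\te n}\te Z,
\end{align*}
and let $\pi:M\to N$ be the projection. Write $\xi_j=\log^+|x_j|$ and $\varphi_M=c_0\xi_0+\psi$. For $\ell\ge1$ we define a correspondence $\Phi_\ell$ from $M^\circ$ to itself. It applies the cycle on the right of \eqref{eq:root} to $(x_0,x_j)$ for $j=1,\dots,r$ in turn, and applies $y\mapsto\sum_{w^\ell=y}(w)$ to each multiplicative coordinate. Marking the target by a prime, we have on its support
\begin{equation}\label{eq:Phi}
\sum_{j\ge0}\xi_j'\le\sum_{j\ge0}\xi_j,\qquad \xi'_j\le\frac{\xi_j}\ell\ \ (j\ge1),\qquad \psi'\le\frac\psi\ell,\qquad \varphi'_M\le\varphi_M.
\end{equation}
Thus $\Phi_\ell$ is an endomorphism of $M$. By \eqref{eq:root} and Lemma \ref{lem:line} we have $\pi\Phi_\ell=\pi$ in $\cK$.
\end{para}

\begin{lem}\label{lem:kappa}
For $1<\kappa<c_0$ and all $\cX$ and $i$, we have $H_i(\cX\te A_\kappa,N)=0$.
\end{lem}

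\begin{proof}
Let $z(t)$ be a class, where $t$ is the coordinate of $L_\kappa$. It suffices to show $z(1)=0$, because we can apply this to $z(tt')$ over $\cX\te L_\kappa$.

Lift $z$ to a cycle with values in $M$, apply $\Phi_\ell$, and multiply $x_0$ by a new variable $u$. We get a cycle $w(t,u)$ on $\cX\te L_\kappa\te L_{c_0}$ with $\pi w=u\cdot z(t)$. This class comes from $\cX\te A_\kappa\te A_{c_0}$. By \eqref{eq:Phi}, on the support of $w$ we have
\[
\varphi_M\le\varphi_{\cX\te\bcube^{\te i}}+\max\Big(c_0\log|u|+\kappa\log^+|t|,\ \frac\kappa\ell\log^+|t|\Big).
\]
Choose an integer $q\geq 2$ with $q\kappa\le(q-1)c_0$, and integers $\ell\ge q\kappa$ and $a\ge(q-1)c_0$. The inequality shows that $w(v^q,v^{1-q})$ is a cycle on $\cX\te L_{a,1}$.

Let $\Gamma_s=\dv(v^{a+1}-sv^a+1)$. By Lemma \ref{lem:line} we have $\Gamma_0=\Gamma_1$ in $H_0(k,L_{a,1})$. Hence $\pi w$ has the same pull-back along these two cycles. A derivation vanishes on algebraic numbers, so \eqref{eq:leib} gives for $s=0,1$
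\[
\sum_{v\in\Gamma_s}[v^q,v^{1-q}]=\sum_{v\in\Gamma_s}[v,1]=s[1,1]\quad\text{in }H_0(k,A_\kappa\te A_{c_0}).
\]
(This may be checked over a splitting field.) The two pull-backs are therefore $0$ and $z(1)$.
\end{proof}

\begin{prop}\label{prop:indep}
For a smooth scheme $X$, the natural maps which lower the multiplicities $c_j>1$ induce isomorphisms on
\[
H_i(X,A_{c_0}\te\cdots\te A_{c_r}\te G^{\te n}\te Z).
\]
\end{prop}

\begin{proof}
We may assume that $c_0$ is minimal. For $1\le\kappa<c_0$ let $M^\kappa$ and $N^\kappa$ be obtained by dividing all multiplicities by $\kappa$. Let $M'$ and $N'$ be obtained by replacing every $c_j$ by $c_0$. It suffices to treat $N\to N^\kappa$ and $N\to N'$.

\medskip\noindent\textbf{Step 1.}
Let $e$ be a correspondence representing the idempotent of $M$ with image $N$. It also represents that of $M^\kappa$ with image $N^\kappa$. Form the double complex of alternating chains
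\[
X\te\bcube^{\te a}\te L_\kappa^{\te b}\to M,
\]
and let $E^\kappa$ be its colimit under iteration of $e$. By Lemma \ref{lem:kappa} and \eqref{eq:dec}, the groups $H_*(X\te L_\kappa^{\te b},N)$ do not depend on $b$. So the inclusion of the row $b=0$ identifies $H_*(X,N)$ with $H_*(\Tot E^\kappa)$. In particular $\Tot E^1\to\Tot E^\kappa$ is a quasi-isomorphism.

Since $X$ has no modulus, the same chains are the morphisms $X\te L_{1/\kappa}^{\te a}\te\bcube^{\te b}\to M^\kappa$. As $L_{1/\kappa}=\Q$ in $\cK$, the inclusion of the column $a=0$ identifies $H_*(X,N^\kappa)$ with $H_*(\Tot E^\kappa)$. On this column $E^1\to E^\kappa$ is the natural map. This settles $N\to N^\kappa$.

\medskip\noindent\textbf{Step 2.}
Fix $\kappa>1$. For large $\ell$, the correspondence $\Phi_\ell$ is a morphism $M'\to M^\kappa$, by \eqref{eq:Phi}. It induces the middle arrow in
\[
N\to N'\to N^\kappa\to N'^\kappa.
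\]
Both composites of two consecutive arrows are the natural maps, since $\pi\Phi_\ell=\pi$. They are isomorphisms on homology by Step 1. Hence so are all three arrows.
\end{proof}

\section{Modules over the additive group}\label{sec:mod}

\begin{defn}
An \emph{$A$-module} is a contravariant $\Q$-linear functor $H$ on $\cK$ satisfying \eqref{eq:cont}, together with natural maps
\[
H(\cX)\to H(A_c\te\cX),\quad h\mapsto xh\qquad(c>1),
\]
which are compatible for varying $c$ and satisfy $1h=h$ and $x(x'h)=(xx')h$.

An \emph{$A$-presheaf} is a colimit $F=\varinjlim_{c\to1}F_c$, where each $F_c$ is a colimit of presheaves represented by proper pairs, and the monoids $L_c/0$ act compatibly on the $F_c$.
\end{defn}

If $F$ is an $A$-presheaf, for example $I^r$, then each $H_i(-,F)$ is an $A$-module. Kernels and direct sums of $A$-modules are $A$-modules. If $X$ is smooth, the diagonal $(X,D)\to X\te(X,D)$ makes $H(X,D)$ an $\cO(X)$-module. In this section $H$ denotes an $A$-module.

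\begin{lem}\label{lem:const}
For $1<c<c'$ the map $H(\cX\te A_c)\to H(\cX\te A_{c'})$ is bijective.
\end{lem}

\begin{proof}
Choose $c_0>1$ and $\ell$ with $c_0+c'/\ell\le c$. Then
\[
y\mapsto\sum_{w^\ell=y}[w^{\ell-1},w]-(\ell-1)[y,1]
\]
defines a morphism $\rho:A_c\subset L_c\to A_{c_0}\te A_{c'}$. The map $\chi\mapsto\rho^*(x\chi)$ is a two-sided inverse, by \eqref{eq:root} for $(c_0,c)$ and for $(c_0,c')$.
\end{proof}

\begin{para}\label{para:toric}
We denote the group in Lemma \ref{lem:const} by $H(\cX\te A)$. Let $E=\sum a_j\{t_j=0\}$ on $\A^d$, with $a_j\ge0$. By \eqref{eq:cont} and \eqref{eq:dec}, the group $H(\A^d,E)$ is a direct sum of groups $H(A^{\te l}\te G^{\te m})$. A summand is embedded by substituting a power $t_j^w$ with $0\ne w>-a_j$ for each factor $A$, and a variable $t_j$ with $a_j>0$ for each factor $G$; no variable is used twice. Letting the positive $a_j$ tend to infinity, we see that
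\begin{equation}\label{eq:inj}
H(\A^d,E)\to H(\A^d\setminus|E|)\quad\text{is injective.}
\end{equation}
An \emph{SNC pair} is a pair $(X,D)$ such that $X$ is smooth and $|D|$ has simple normal crossings. The next lemma, a form of the dual basis formula for separable extensions, reduces questions about such pairs to $(\A^d,E)$.
\end{para}

\begin{lem}\label{lem:euler}
Let $(U,D)$ be an SNC pair, with $U$ affine and connected of dimension $d$. Let $u\in U$ be a closed point lying on all components of $D$. There are a finite surjective map $g:U\to\A^d$, a divisor $E$ as in \ref{para:toric}, and functions $a_\nu,b_\nu\in\cO(U)$ with the following properties.
\begin{enumerate}
\item We have $g^*E\ge D$, with equality near $u$. If $D=0$, then $E=0$.
\item The function $\epsilon=\sum a_\nu b_\nu$ does not vanish at $u$.
\item For every $H$ and $h\in H(U,g^*E)$ we have $\epsilon h=\sum a_\nu\,g^*g_*(b_\nu h)$.
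\end{enumerate}
\end{lem}

\begin{proof}
Let $D_1,\dots,D_s$ be the components of $D$. Take a projective closure of $U$ and resolve it by blow-ups in the boundary. We obtain a smooth projective $\ol U$ and an ample effective divisor $B$ with support $\ol U\setminus U$, such that $B+\sum\ol D_j$ has simple normal crossing support. For $N\gg0$ choose general sections $g_j$ of $\cO(NB-\ol D_j)$ for $j\le s$, and of $\cO(NB)$ for $s<j\le d$. As sections of $\cO(NB)$ they have no common zero on $|B|$, because $|B|$ meets the intersections of the $\ol D_j$ properly. Hence $g=(g_1,\dots,g_d)$ is finite. It is \'etale at $u$, and $\dv g_j=D_j$ near $u$ for $j\le s$. Giving $E$ the multiplicities of $D$, we obtain (1).

Write the cycle $U\times_{\A^d}U$ as $\Delta+W$, where $\Delta$ is the diagonal. The point $\Delta(u)$ is not on $W$. Choose a function $\delta=\sum a_\nu\te b_\nu$ on $U\times U$ which vanishes on $|W|$ but not at $\Delta(u)$. Through the first projection, $\Delta$ and $W$ define correspondences $(U,g^*E)\to U\te(U,g^*E)$. The pull-back of $\delta\cdot{\rm pr}_2^*h$ along $\Delta+W$ is $\sum a_\nu g^*g_*(b_\nu h)$. Its pull-back along $\Delta$ is $\epsilon h$. Its pull-back along $W$ is zero, since $(\delta,{\rm pr}_2)\circ W$ factors through $\{0\}\times U$.
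\end{proof}

\begin{para}\label{para:span}
For $D=0$ the functions $\epsilon$ generate the unit ideal as $u$ varies. So there are finitely many $g_\nu:U\to\A^d$ and $a_\nu,b_\nu$, independent of $H$, with
\begin{equation}\label{eq:euler}
h=\sum_\nu a_\nu\,g_\nu^*g_{\nu*}(b_\nu h),\qquad h\in H(U).
\end{equation}
Let $V^l(H)\subset H(A^{\te l})$ consist of those $\chi(x_1,\dots,x_l)$ which vanish when any one variable is set equal to $1$. The operators $\chi\mapsto x_j\cdot\chi|_{x_j=1}$ are commuting idempotents of $H(A^{\te l})$. Hence \eqref{eq:euler} and \ref{para:toric} show that, for smooth affine $U$, the group $H(U)$ is spanned by the elements
\[
a\,\chi(b_1,\dots,b_l),\qquad l\ge0,\quad\chi\in V^l(H),\quad a,b_j\in\cO(U).
\]
\end{para}

\begin{prop}\label{prop:pure}
\begin{enumerate}
\item If $H$ vanishes on function fields over $k$, then it vanishes on smooth affine schemes.
\item Let $(U,D)$ be an affine SNC pair. An element of $H(U,D)$ which vanishes on $U\setminus|D|$ vanishes Zariski locally on $U$.
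\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $X$ and $W$ be smooth, with $X$ connected. Suppose that $\chi\in H(X\te A\te W)$ vanishes on the product of $W$ with a dense open subset of $X\times\A^1$. After shrinking $X$, this subset contains $\{P\ne0\}$ for a monic $P\in\cO(X)[T]$. The correspondence
\[
x\mapsto\dv\big(T^2P(T)(T-x)-1\big)
\]
takes values in $\{P\ne0\}$, and its trace is $x+b$ for some $b\in\cO(X)$. Thus $\chi(x+b)=0$, and $\chi$ vanishes on $X\times\A^1\times W$. Applying this to one variable after the other, we find $H(A^{\te l})=0$ for all $l$. We conclude by \ref{para:span}.

(2) Shrink $U$ around a closed point and apply Lemma \ref{lem:euler}. The elements $g_*(b_\nu h)$ vanish by \eqref{eq:inj}.
\end{proof}

\begin{cor}\label{cor:H0}
For smooth affine $X$ the map \eqref{eq:sym} is an isomorphism. Its inverse is $z\mapsto z^*(x_0\,dx_1\cdots dx_r)$.
\end{cor}

\begin{proof}
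By Lemma \ref{lem:forms} the second map is defined, and it is a left inverse. The kernels of $H_0(\cX,I^r)\to\Omega^r(\cX^\circ)$ form an $A$-module. Over a function field, every class becomes a combination of symbols after a finite extension, so this module vanishes on function fields. Now use Proposition \ref{prop:pure}(1).
\end{proof}

For an SNC pair $(X,D)$ put
\[
\cO_<=\bigcup_{c>1}\cO_c=\cO_X(\lceil D\rceil-D_\red),\qquad\Omega^j_<=\cO_<\te\Omega^j_{X/k}(\log D).
\]
Here the differentials are relative to $k$.

\begin{prop}\label{prop:lambda}
Suppose that $H$ is non-zero on some smooth affine scheme. Then for some $j$ there is a non-zero $\cO$-linear map $\lambda:H\to\Omega^j_{-/k}$ of presheaves on smooth affine schemes. For every affine SNC pair, it sends the image of $H(U,D)$ in $H(U\setminus|D|)$ into $\Omega^j_<(U,D)$.
\end{prop}

\begin{proof}
Write $W^m=H_0(-,I^m)$. By Lemma \ref{lem:const}, each $\chi\in V^m(H)$ defines a map of $A$-modules $W^m\to H$, $z\mapsto z^*(x_0\chi)$. It sends $\langle a;b_1,\dots,b_m\rangle$ to $a\chi(b_1,\dots,b_m)$. The resulting map
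\[
H'=\bigoplus_mV^m(H)\te_\Q W^m\to H
\]
is surjective on smooth affine schemes, by \ref{para:span}. Let $H''$ be its kernel.

By Corollary \ref{cor:H0}, an element of $V^l(W^m)$ is an $m$-form on $\A^l$ which has weight one in each variable and vanishes on each hyperplane $x_\nu=1$. Hence
\[
V^l(W^m)=\Omega_k^{m-l}\,dx_1\cdots dx_l.
\]
Let $\chi\alpha\in V^l(H)$ be the image of $\chi\te\alpha\,dx_1\cdots dx_l$. This makes $\bigoplus_mV^m(H)$ a non-zero graded $\Omega^*_k$-module. The ideal $\Omega_k^{>0}$ is nilpotent, as $k$ is finitely generated. So for some $j$ there is a non-zero $k$-linear form $\lambda_0$ on $V^j(H)$ which kills $V^{j+s}(H)\Omega_k^s$ for all $s>0$.

Define $\lambda':H'\to\Omega^j_{-/k}$ by $\chi\te\omega\mapsto\lambda_0(\chi)\omega$ on the summand $m=j$, and by zero on the others. It kills $V^l(H')$ for $l\ne j$. It kills $V^j(H'')$ by the choice of $\lambda_0$. By \ref{para:span} it kills $H''$ on smooth affine schemes, and so it induces $\lambda$.

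For the last assertion, Lemma \ref{lem:euler} reduces us to $(\A^d,E)$, and thus to the summands in \ref{para:toric}. Let $\chi\in H(A^{\te l}\te G^{\te m})$. The form $\lambda(\chi)$ on $\A^l\times\G_m^m$ is doubled by each substitution $x_\nu\mapsto2x_\nu$ and each substitution $y_\nu\mapsto y_\nu^2$. Hence it is $x_1\cdots x_l$ times a polynomial over $k$ in the $\dlog x_\nu$ and $\dlog y_\nu$. The substitutions of \ref{para:toric} turn such a form into a section of $\Omega^j_<$.
\end{proof}

\section{Vanishing of higher homology}\label{sec:van}

\begin{para}\label{para:test}
Let $\cS$ be the category of SNC pairs, where a morphism $(X,D)\to(X',D')$ is a morphism of schemes $f:X\to X'$ which preserves the interiors and satisfies $f^*D'\le D$. Let $\cD$ be the derived category of Zariski sheaves of $\Q$-vector spaces on $\cS$. These sheaves carry no transfers. We write $\Q[\cX]$ for the free sheaf on $\cX$.

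Let $X$ be smooth, affine and connected, and let $i\ge0$. Put $\cP=X\te\bcube^{\te i}=(P,P^\infty)$, and let $\partial P$ be the sum of the $2i$ faces of codimension one. A \emph{test cover} is a proper surjective generically finite map $f:Y\to P$, with $Y$ smooth and connected, such that $f^{-1}(\partial P\cup P^\infty)$ has simple normal crossings. Put $D=f^*P^\infty$ and $\cY=(Y,D)$. Let $Y_1,\dots,Y_s$ be the components of $f^{-1}(\partial P)$ which are not contained in $|D|$, and let $\partial Y$ be their sum. Restricting $D$ to their intersections, we get a complex
\[
[\cY,\partial]=\Big(\cdots\to\bigoplus_{l<l'}\Q[\cY_l\cap\cY_{l'}]\to\bigoplus_l\Q[\cY_l]\to\Q[\cY]\Big)
\]
which ends in degree zero. The choice of a face containing $f(Y_l)$, for each $l$, extends $f$ to a chain map $f_\bullet:[\cY,\partial]\to[\cP,\partial]$. An element $z\in F(\cP)$ with all faces zero defines a chain map
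\[
\hat z:[\cP,\partial]\to F=C_0(-,F)\to C_*(-,F).
\]

For every correspondence $z:\cP\to M$ to a proper SNC pair there is a test cover such that
\begin{equation}\label{eq:split}
z\circ f=\sum q_\nu f_\nu,\qquad q_\nu\in\Q,\quad f_\nu\in\Hom_\cS(\cY,M).
\end{equation}
To see this, take a Galois extension of $k(P)$ which splits the components of $z$. By Hironaka's theorem it has a model $Y$ which is a test cover and on which the resulting rational maps to $\ol M$ are morphisms.
\end{para}

\begin{para}\label{para:min}
Let $F$ be an $A$-presheaf. Suppose that $H_i(-,F)$ is non-zero on some smooth affine scheme for some $i\ge1$, and take the least such $i$. Let $\cH_b$ be the homology sheaves of $C_*(-,F)$ on $\cS$. By Proposition \ref{prop:pure}(2) we have $\cH_b=0$ for $0<b<i$. Proposition \ref{prop:lambda} gives a map $\lambda:\cH_i\to\Omega^j_<$. Truncate $C_*(-,F)$ above homological degree $i$ and push out along $\lambda$. We obtain a map $C_*(-,F)\to\ol C$ and a triangle
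\begin{equation}\label{eq:tri}
\Omega^j_<[i]\to\ol C\to\cH_0\xrightarrow{+1}
\end{equation}
in $\cD$. Choose $X$ and $z\in F(\cP)$ with all faces zero, such that the class of $z$ in $H_i(X,F)$ has non-zero image $\alpha\in\Omega^j_{X/k}(X)$.
\end{para}

\begin{prop}\label{prop:detect}
In this situation, $\hat zf_\bullet:[\cY,\partial]\to\ol C$ is non-zero in $\cD$ for every test cover $f$.
\end{prop}

\begin{proof}
\textbf{Step 1.}
Let $\cP_l$ be the face $t_1=\dots=t_l=1$. Writing $s_1,\dots,s_l$ for the cube variables of $C_l$, put
\begin{align*}
z_l&=z(s_1,\dots,s_l,t_{l+1},\dots,t_i)\in C_l(\cP_l,F),\\
w_l&=z(s_1,\dots,s_{l-1},s_lt_l,t_{l+1},\dots,t_i)\in C_l(\cP_{l-1},F).
\end{align*}
In the complex of maps from $[\cP,\partial]$ to $C_*(-,F)$, the differential of $w_l$ is $\pm z_{l-1}\pm z_l$. So $\hat z=z_0$ is homotopic to $\pm z_i$. Up to sign, the map $\hat z$ to $\ol C$ is therefore
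\[
[\cP,\partial]\xrightarrow{v}\Q[X][i]\xrightarrow{\alpha}\Omega^j_<[i]\to\ol C,
\]
where $v$ is the projection to the vertex $\cP_i=X$. For degree reasons $\Hom_\cD([\cY,\partial],\cH_0[-1])=0$. By \eqref{eq:tri} it remains to prove $\alpha vf_\bullet\ne0$.

\medskip\noindent\textbf{Step 2.}
The sheaves $\Omega^j(\log D)$ on the intersections of the $Y_l$ form a resolution of $\Omega^j_{Y/k}(\log(D+\partial Y))(-\partial Y)$. Hence $\Hom_\cD([\cY,\partial],\Omega^j_<[i])$ equals
\begin{equation}\label{eq:coh}
H^i\big(Y,\Omega^j_{Y/k}(\log(D+\partial Y))(D-D_\red-\partial Y)\big).
\end{equation}
In the same way $v$ gives a class in $H^i(P,\cO(-\partial P))$. By the K\"unneth formula it is a basis of this $\cO(X)$-module. The element $\alpha vf_\bullet$ of \eqref{eq:coh} is the pull-back of the product $\alpha\cdot v$.

Choose a form $\alpha'$ on $X$ such that $\alpha\wedge\alpha'$ is a non-zero form of top degree over $k$. Put
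\[
\eta=\alpha'\wedge\bigwedge_{l=1}^i\frac{dt_l}{t_l(t_l-1)}.
\]
This is a logarithmic form along $\partial P+P^\infty$ which, as such, vanishes on $P^\infty$. So $f^*\eta$ is a section of $\Omega^*_{Y/k}(\log(D+\partial Y))(-D)$, and multiplication by it maps \eqref{eq:coh} to $H^i(Y,\omega_{Y/k})$. Our element is sent to the pull-back of the non-zero class $\alpha\wedge\eta\cdot v\in H^i(P,\omega_{P/k})$. This pull-back is non-zero, since its trace is $\deg f$ times that class.
\end{proof}

\begin{cor}\label{cor:descent}
Let $F$ be an $A$-presheaf. Suppose that, for all $X$ and $i\ge0$, every element of $F(\cP)$ vanishes Zariski locally on some test cover. Then $C_*(X,F)$ is acyclic for every smooth affine $X$.
\end{cor}

\begin{proof}
By the case $i=0$ and a transfer argument, $F$ vanishes on function fields. So $H_0(X,F)=0$ by Proposition \ref{prop:pure}(1). If some higher group were non-zero, take $z$ as in \ref{para:min}. For a suitable test cover, $\hat zf_\bullet$ is zero as a map of complexes of sheaves. This contradicts Proposition \ref{prop:detect}.
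\end{proof}

\begin{lem}\label{lem:HKR}
There is a morphism $\sigma:\cO_<\te\Omega^r\to C_*(-,I^r)$ in $\cD$ which induces $a\,db_1\cdots db_r\mapsto\langle a;b_1,\dots,b_r\rangle$ on the zeroth homology sheaves. Here $\Omega^r$ is the sheaf $(X,D)\mapsto\Omega^r(X)$ of absolute forms without poles.
\end{lem}

\begin{proof}
For $\cX=(X,D)\in\cS$ put
\[
\cB_m(\cX)=\varinjlim_{c\to1}C_*(\cX,(L_c/0)^{\te m+1}).
\]
The cyclic bar construction of the commutative monoid $L_c/0$ makes $\cB_\bullet$ a simplicial object in complexes. Its quotient $\ol\cB_m$ by the degeneracies is $C_*(-,I^m)$. The external product makes $\cB_0(X)$ a commutative differential graded algebra, and $\cB_0(\cX)$ a module over it. By Lemma \ref{lem:line}, the trace gives multiplicative quasi-isomorphisms from these to $\cO(X)$ and $\cO_<(\cX)$.

Write $\HH$ for the Hochschild complex over $\Q$. We have maps, functorial in $\cX$,
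\begin{multline*}
\bigoplus_m(\cO_<\te\Omega^m)(\cX)[m]\leftarrow\HH(\cO(X),\cO_<(\cX))\leftarrow\HH(\cB_0(X),\cB_0(\cX))\\
\to\Tot\ol\cB_\bullet(\cX)\leftarrow\bigoplus_mC_*(\cX,I^m)^{\sgn}[m].
\end{multline*}
The first sends $a\te b_1\te\dots\te b_m$ to $a\,db_1\cdots db_m$. For affine $X$ it is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg theorem \cite[Theorem 3.4.4]{Lo}, since $X$ is essentially smooth over $\Q$ and $\cO_<$ is invertible. The second is a quasi-isomorphism by the preceding paragraph. The third is the external product followed by pull-back along $\cX\to\cX\te X^{\te m}$. The fourth is the inclusion of the chains which are antisymmetric in $x_1,\dots,x_m$; the Hochschild differential vanishes on them by commutativity. It is a quasi-isomorphism, because $\mathfrak S_m$ acts by the sign on $H_*(\cX,I^m)$, see \ref{para:I}.

Let $\sigma[r]$ be the component of the resulting morphism between the summands $m=r$. To compute it on $a\,db_1\cdots db_r$, lift the functions to their graphs and apply the antisymmetrizing projector. This gives a cycle in $\HH(\cB_0(X),\cB_0(\cX))$ whose image is the class $\langle a;b_1,\dots,b_r\rangle$.
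\end{proof}

\begin{thm}\label{thm:van}
For smooth affine $X$ and $i>0$ we have $H_i(X,I^r)=0$.
\end{thm}

\begin{proof}
Suppose not, and apply \ref{para:min} to $F=I^r$. The element $z$ comes from some $I^r_c$. This presheaf is a summand of $L_c^{\te r+1}$, so $z$ lifts to a correspondence $\cP\to L_c^{\te r+1}$ with all faces zero. Fix $1<c'<c$, and compose the lift with $\Phi_\ell$, where $c'(1+1/\ell)\le c$. By \eqref{eq:Phi} we get a correspondence
\[
\tilde z:\cP\to M=L_{c'}\te L_{2c'}^{\te r}
\]
with all faces zero. Let $u\in I^r(M)$ be the tautological element. Then $\tilde z^*u$ has the same homology class as $z$, and we may assume $z=\tilde z^*u$.

The form $\omega=x_0\,dx_1\cdots dx_r$ is a section of $\cO_<\te\Omega^r$ over $M$. We claim that
\begin{equation}\label{eq:u}
u=\sigma\omega\quad\text{in }\Hom_\cD(\Q[M],\ol C).
\end{equation}
On $M$, the sheaf $\Omega^j_<$ is a sum of line bundles on $(\P^1)^{r+1}$ of non-negative multidegree. So $H^i(M,\Omega^j_<)=0$, and by \eqref{eq:tri} it suffices to compare the two sides in $\cH_0(M)$. They agree on $M^\circ$ by Lemma \ref{lem:HKR}. Hence they agree on $M$, by Corollary \ref{cor:H0} and Proposition \ref{prop:pure}(2).

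Choose a test cover with $\tilde z\circ f=\sum q_\nu f_\nu$ as in \eqref{eq:split}. The restriction of this correspondence to each $\cY_l$ is zero, because $Y_l$ maps to a face. Graphs of distinct morphisms are linearly independent, so $\sum q_\nu f_\nu$ defines a chain map $\theta:[\cY,\partial]\to\Q[M]$. We have $\hat zf_\bullet=u\theta$.

By Lemma \ref{lem:forms}, the form $\tilde z^*\omega$ is a pull-back from $X$. It vanishes on a face, so it is zero. Therefore $\sum q_\nu f_\nu^*\omega=0$, that is, $\omega\theta=0$. Now \eqref{eq:u} gives $\hat zf_\bullet=\sigma\omega\theta=0$ as a map to $\ol C$. This contradicts Proposition \ref{prop:detect}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection*{Tensors with smooth affine schemes}

\begin{para}
Fix $r,n\ge0$ and a smooth affine $X$. Put $\Lambda=\Omega^*_k$ and
\[
\cT=\varinjlim_{c\to1}(L_c/0)^{\te r+1}\te(\G_m^M/1)^{\te n}.
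\]
For $J\subset\{1,\dots,r\}$ put
\[
\theta_J=x_0\prod_{j\notin J}x_j\cdot\bigwedge_{j\in J}dx_j\wedge\dlog y_1\cdots\dlog y_n,
\]
where $j$ runs through $\{1,\dots,r\}$. Let $U$ be smooth and affine. Choose a proper pair $(\ol U,B)$ with interior $U$, and put $U_m=(\ol U,mB)$. The pro-object $(U_m)_m$ does not depend on this choice. Using homomorphisms of graded modules, define
\[
\Theta(U)=\bigoplus_J\Hom_\Lambda\big(\Omega^*(U),\Omega^{*+n+|J|}(X)\big).
\]
For $\omega\in\Omega^*(U)$ and large $m$, Lemma \ref{lem:forms} shows that $z\mapsto z^*(\omega\wedge\theta_J)$ is defined on $H_0(X,\cT\te U_m)$. We obtain a map, natural in $X$ and $U$,
\begin{equation}\label{eq:pair}
\varprojlim_mH_0(X,\cT\te U_m)\to\Theta(U).
\end{equation}
\end{para}

\begin{lem}\label{lem:affine}
The map \eqref{eq:pair} is bijective, and $\varprojlim^1_mH_0(X,\cT\te U_m)=0$. For $i>0$ the pro-group $(H_i(X,\cT\te U_m))_m$ is zero.
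\end{lem}

\begin{proof}
\emph{First case: $n=0$ and $U=\A^d$.}
Take $U_m=L_m^{\te d}$. By \eqref{eq:dec} it is the sum, over $w\in\{0,\dots,m-1\}^d$, of the objects $\bigotimes_{w_l>0}A_{m/w_l}$. By Proposition \ref{prop:indep}, the contribution of $w$ to the homology does not depend on $m$. By \eqref{eq:J} and Theorem \ref{thm:van}, it lies in degree zero. Consider the forms $\omega$ obtained by choosing $t_l^{w_l}$ or $d(t_l^{w_l})$ for each $l$ with $w_l>0$ and taking the product. Evaluation on $\omega\wedge\theta_J$ factors through the summand $w$. By Corollary \ref{cor:H0}, these evaluations identify its homology with $\bigoplus_{\omega,J}\Omega^{\deg\omega+|J|}(X)$. As $w$ varies, the forms $\omega$ make up a $\Lambda$-basis of $\Omega^*(\A^d)$. The assertions follow.

\emph{Second case: $n=0$.}
We may assume $U$ connected. With the data of \eqref{eq:euler}, consider the correspondences
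\[
(x_0,p)\mapsto(x_0a_\nu(p),g_\nu(p)),\qquad(x_0,q)\mapsto\sum_{p\in g_\nu^{-1}(q)}(x_0b_\nu(p),p).
\]
They define maps of pro-objects
\[
(\cT\te U_m)_m\to\bigoplus_\nu(\cT\te L_m^{\te d})_m\to(\cT\te U_m)_m.
\]
Apply \eqref{eq:euler} to the $A$-module $\varinjlim_cH_0(-,A_c\te U_m)$ and the class of $p\mapsto(1,p)$. By \eqref{eq:cont}, the resulting identity holds on $U_{m'}$ for some $m'$. Hence the composite induces the identity on the homology pro-groups. Formula \eqref{eq:euler} also holds for forms, by Corollary \ref{cor:H0}. So the same correspondences make $\Theta(U)$ a retract of $\bigoplus_\nu\Theta(\A^d)$, compatibly with \eqref{eq:pair}. We are reduced to the first case.

\emph{General case.}
Apply the second case to $\G_m^n\times U$, with the pairs $L_{m,m}^{\te n}\te U_m$. The map \eqref{eq:pair} is diagonal with respect to \eqref{eq:dec} and the decomposition
\[
\Omega^*(\G_m)=\Lambda\oplus\Lambda\dlog y\oplus\bigoplus_{j\ne0}\big(\Lambda y^j\oplus\Lambda\,d(y^j)\big).
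\]
Its component for the summand $G^{\te n}$ is the map in question.
\end{proof}

\subsection*{Tensors with smooth proper schemes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.}
Multiplication on the first factor lets $h_0(L_{m_0}/0)(k)$ act on the groups in the theorem, with the point $1$ acting as the identity. By \cite[Theorem 1.1]{RY}, the acting group is the degree zero part of ${\rm Pic}(\P^1,m_0(\infty))$, which is divisible. So the groups in the theorem are $\Q$-vector spaces, and we may use rational coefficients.

By \cite[Lemma 4.2]{RSY}, the Suslin complex over $R$ consists of cycles defined over $R$. It is therefore unchanged if we replace $k$ by a finitely generated field of definition of $Z$. By Popescu's theorem $R$ is a filtered colimit of smooth algebras over that field, and both sides commute with this colimit. So we may assume that $k$ is finitely generated and that $X=\Spec R$ is smooth. We may also assume $Z$ connected. By \eqref{eq:dec} and Proposition \ref{prop:indep}, the left hand side is then $H_i(X,\cT\te Z)^{\oplus\mu}$.

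\medskip\noindent\textbf{Step 2.}
Choose a finite covering of $Z$ by non-empty affine open subsets $U^\nu$. Their complements are Cartier divisors $B_\nu$. For a non-empty set $S$ of indices put $U^S=\bigcap_{\nu\in S}U^\nu$. After a blow-up of $Z$ outside $U^S$, the maximum of the $B_\nu$ for $\nu\in S$ is a Cartier divisor. This gives proper pairs $U^S_m$ with
\[
\varphi_{U^S_m}=m\max_{\nu\in S}\varphi_{(Z,B_\nu)}.
\]
For a proper pair $M$, a prime correspondence to $M\te Z$ is a morphism to $M\te U^S_m$ exactly when it is one to $M\te U^\nu_m$ for every $\nu\in S$. So the associated \v{C}ech complex is exact away from its last term. Passing to summands and colimits, we obtain an exact sequence of presheaves
\[
\cdots\to\bigoplus_{|S|=2}\cT\te U^S_m\to\bigoplus_\nu\cT\te U^\nu_m\to\cT\te Z\to F_m\to0,
\]
which defines an $A$-presheaf $F_m$.

Let $\cY\to M\te Z$ be a morphism in $\cS$. On the inverse image of $U^\nu$ in $Y$ it factors through $M\te U^\nu_m$. In view of \eqref{eq:split}, Corollary \ref{cor:descent} applies to $F_m$. Thus
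\[
\Tot C_*(X,\cT\te U_m^\bullet)\to C_*(X,\cT\te Z)
\]
is a quasi-isomorphism for every $m$. Take the derived inverse limit over $m$. Since the \v{C}ech complex has finite length, Lemma \ref{lem:affine} gives
\begin{equation}\label{eq:cech}
H_i(X,\cT\te Z)\cong\bigoplus_JH_i\Hom_\Lambda\big(K,\Omega^{*+n+|J|}(X)\big),
\end{equation}
where $K$ is the \v{C}ech complex of $\Omega^*_Z$ for our covering.

\medskip\noindent\textbf{Step 3.}
The complex $K$ is bounded and consists of free graded $\Lambda$-modules. Its reduction $K\te_\Lambda k$ computes $H^*(Z,\Omega^*_{Z/k})$, which has finite dimension. As $\Lambda^{>0}$ is nilpotent, $K$ is perfect. The projections $\Omega_Z^{d+s}\to\Omega^s_k\te_k\omega_{Z/k}$ and the trace define a $\Lambda$-linear map $K\to\Lambda(-d)[-d]$, where $(-d)$ shifts the degree of forms. Together with the cup product it gives
\[
K(d)[d]\to R\Hom_\Lambda(K,\Lambda).
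\]
Modulo $\Lambda^{>0}$ this is Serre duality, so it is a quasi-isomorphism. Finally, $K\te_\Lambda\Omega^*(X)$ computes the cohomology of $\Omega^*_{X\times Z}$. Hence the summand $J$ in \eqref{eq:cech} is $H^{d-i}(X\times Z,\Omega^{d+n+|J|})$. This proves the theorem.
\end{proof}

\begin{remark}
For an elliptic curve $E$ over $\Q$ and a field $K\supset\Q$, the theorem gives $h_0(\G_a^M/0\te E)(K)\cong K\oplus\Omega^1_K$. The second summand is detected by $(a,P)\mapsto a\,P^*\omega$, where $\omega$ is an invariant differential. Since $P^*\omega$ has no poles, this pairing also satisfies the conductor inequality of \cite[Definition 4.14]{RSY}. It is therefore at variance with the vanishing for abelian varieties stated in \cite[Corollary 5.8(2)]{RSY}, which we have not used.
\end{remark}

\subsection*{The case of positive characteristic}

We return to integral coefficients and assume that $k$ is perfect of characteristic $p\ge3$. The sheaves $\Omega^j$ still have transfers \cite[Appendix A]{KSY}. These commute with $d$ and satisfy the projection formula. For the purely inseparable extension $k(v)/k(v^p)$ we have $\Tr(v^{p-1}dv)=d(v^p)$, see \cite[proof of Lemma 5.12]{RSY}.

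\begin{proof}[Proof of Theorem \ref{thm:charp}]
Put $s=r+n$ and $M=(\G_a^M)^{\te r+1}\te(\G_m^M)^{\te n}$. Consider the closed regular $s$-form
\[
\omega=(x_0\cdots x_r)^p\dlog x_1\cdots\dlog x_r\,\dlog y_1\cdots\dlog y_n
\]
on $M^\circ$. It restricts to zero on $x_j=0$ and on $y_j=1$. We will integrate it over cycles.

\medskip\noindent\textbf{Step 1.}
For $z:\bcube^{\te m}\to M$ write $z^*\omega=\sum_Jg_J\,dt_J$. We claim that
\begin{equation}\label{eq:deg}
\deg_{t_l}g_J\le p-2\quad(l\in J),\qquad\deg_{t_l}g_J\le p-1\quad(l\notin J).
\end{equation}
We may assume that $z$ is prime. On the normalization of its closure, consider the form $\omega\wedge\bigwedge_{l\notin J}\dlog t_l$ of top degree. Take a prime divisor over $t_l=\infty$, with ramification index $e$. By the modulus condition, $x_0\cdots x_r$ has a pole of order at most $e/2$ there. So the form has a pole of order at most $pe/2+1\le pe$. Its trace is $\pm g_J\,dt_1\cdots dt_m/\prod_{l\notin J}t_l$, and it has a pole of order at most $p$ along $t_l=\infty$ by the projection formula. This is \eqref{eq:deg}.

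Define $\int_0^1t^a\,dt=1/(a+1)$ for $0\le a\le p-2$. By \eqref{eq:deg}, the iterated integral $\int z^*\omega\in k$ is defined for $m=s$. It vanishes on degenerate chains. We have $\int_0^1g'\,dt=g(1)-g(0)$ whenever $\deg g\le p-1$. So \eqref{eq:deg} for $m=s+1$ gives Stokes' formula, and the integral vanishes on boundaries because $d\omega=0$. It thus defines a homomorphism from the group in the theorem to $k$.

\medskip\noindent\textbf{Step 2.}
For $(r,n)=(1,0)$ consider the chain
\[
z_a=\{(1,v)\mid v^p=t\}-\{(v,1)\mid v^p=t\}.
\]
It is a cycle in $\G_a^M/0\te\G_a^M/0$, and $z_a^*\omega=\Tr(v^{p-1}dv)=dt$.

For $(r,n)=(0,1)$ and $\epsilon\in\{0,1\}$ consider the chains
\[
\gamma=\{(u,u)\mid(u+u^{-1})^p=t\},\qquad\gamma_\epsilon=\{(uv,u)\mid u+u^{-1}=\epsilon,\ v^p=t\}.
\]
They are admissible since $p\ge3$. In $\G_a^M/0\te\G_m^M/1$, the boundary of $\gamma_\epsilon$ equals the face $t=\epsilon$ of $\gamma$, up to the common sign of the differential. Hence $z_m=\gamma-\gamma_1+\gamma_0$ is a cycle. We have $\gamma_\epsilon^*\omega=0$, so
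\[
z_m^*\omega=\Tr(u^{p-1}du)=d(u^p+u^{-p})=dt.
\]

In general, take the external product of $r$ copies of $z_a$ and $n$ copies of $z_m$, and multiply their first coordinates. (For $s=0$ take the point $1$.) This gives an $s$-cycle on which $\omega$ pulls back to $dt_1\cdots dt_s$. Its integral is $1$, so its class is non-zero.
\end{proof}

\end{document}
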